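\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title{Singularities vs non-pluripolar masses of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32W20, 32U05, 32U40, 32Q15}
\keywords{Non-pluripolar products, Singularity type, Complex Hessian operators, Multiplicity}

\begin{abstract}
We determine how the singularities of two closed positive $(1,1)$-currents on a compact K\"ahler manifold compare when their non-pluripolar masses agree up to a given degree. The first degree in which the masses differ turns out to be the exact order at which an envelope of the difference of potentials loses Monge--Amp\`ere mass. This yields a multiplicity for arbitrary singularities in every codimension, with a Rees theorem and a Minkowski inequality. On an arbitrary compact complex manifold, we show that monotonicity of masses can only fail through a complete loss of mass.
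\end{abstract}
\maketitle

\section{Introduction}

The non-pluripolar product, which grew out of the work of Bedford--Taylor \cite{BT82,BT87}, Guedj--Zeriahi \cite{GZ07} and Boucksom--Eyssidieux--Guedj--Zeriahi \cite{BEGZ10}, allows one to intersect arbitrary closed positive $(1,1)$-currents on a compact K\"ahler manifold. Mass may be lost along the poles. By the monotonicity theorem of Witt Nystr\"om \cite{WN19} and Darvas--Di Nezza--Lu \cite{DDL18}, stronger singularities lose more mass, in every degree.

The case of equality is understood in top degree. Building on \cite{DDL21,Dan22}, Dang, Do and Pham \cite{DDP25} showed that two comparable potentials of positive mass have the same Monge--Amp\`ere mass exactly when their difference is dominated by a multiple of a function of full mass. The top-degree mass reacts to all singularities at once. For analytic singularities, the mass of degree $p$ is finer in that it only sees codimension at most $p$. We show that this picture persists for arbitrary singularities, even when no analytic set or Lelong number is available to define a codimension.

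We fix a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n$, with $V=\int_X\omega^n$, and a smooth closed real $(1,1)$-form $\theta$. We write $\theta_u=\theta+dd^cu$. For $\theta$-psh functions $\varphi\le\psi$ we set
\[
m_j(\varphi)=\int_X\theta_\varphi^j\wedge\omega^{n-j},\qquad
\delta_j=m_j(\psi)-m_j(\varphi)\ge0\qquad(1\le j\le n).
\]
Let $\SH_p(X,\omega)$ be the set of $(\omega,p)$-subharmonic functions, and let $\E_p(X,\omega)$ consist of those $h$ for which $\int_X\omega_h^p\wedge\omega^{n-p}=V$. For $p=n$ these are $\PSH(X,\omega)$ and $\E(X,\omega)$.

\begin{theorem}\label{thm:A}
Let $\varphi\le\psi$ be $\theta$-psh and $1\le p\le n$. The following are equivalent.
\begin{enumerate}
\item $\delta_1=\dots=\delta_p=0$.
\item For every $c>0$ there is $h\in\E_p(X,\omega)$ with $\varphi\ge\psi+ch$.
\item For some $c>0$ there is $h\in\E_p(X,\omega)$ with $\varphi\ge\psi+ch$.
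\end{enumerate}
If $m_p(\psi)>0$, they are also equivalent to the single equality $\delta_p=0$. More precisely,
\begin{equation}\label{eq:lower}
m_j(\varphi)\ge\Big(1-\big(\delta_p/m_p(\psi)\big)^{1/p}\Big)^j\,m_j(\psi),\qquad 1\le j\le p.
\end{equation}
\end{theorem}

No bigness of $\{\theta\}$ is assumed. The case $p=n$ recovers the result of \cite{DDP25}. For $\theta=\omega$, Lu--Nguy\^en \cite{LN22} had described equality of positive Hessian masses in terms of envelopes of singularity types.

Condition (1) only involves plurisubharmonic functions, so one might expect that $h$ can be chosen quasi-psh. This is false for every $2\le p\le n-1$ (Example~\ref{ex}). Plurisubharmonic envelopes nevertheless detect (1), through their asymptotic behaviour. We define the \emph{codimension} of the pair $(\varphi,\psi)$ by
\[
q=\min\{j:\delta_j>0\}\in\{1,\dots,n,+\infty\}.
\]
For $b>0$, let $g$ be the largest function in $\SH_p(X,\omega)$ with $g+b\psi\le b\varphi$, and put
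\[
\ell_p(b)=V-\int_X\omega_g^p\wedge\omega^{n-p}.
\]
If there is no such function, put $\ell_p(b)=V$. Thus $\ell_n(b)$ is the Monge--Amp\`ere mass lost by the envelope $P_\omega(b(\varphi-\psi))$. Its vanishing was characterized in \cite[Corollary 3.3]{DDP25}. Our main result gives its order of magnitude in all other cases.

\begin{theorem}\label{thm:B}
Let $\varphi\le\psi$ be $\theta$-psh, with codimension $q$, and let $1\le p\le n$.
\begin{enumerate}
\item If $p<q$, then $\ell_p\equiv0$. If $p\ge q$, then for all $b>0$,
\begin{equation}\label{eq:main}
V\min(1,\sigma b)^q\ \le\ \ell_p(b)\ \le\ \sum_{j=q}^p\binom pj\delta_j\,b^j ,
\end{equation}
where $\sigma>0$ is defined by $\int_X(\theta_\varphi+\sigma\omega)^q\wedge\omega^{n-q}=m_q(\psi)$.
\item The quotient $\ell_p(b)/b^p$ is non-increasing in $b$. Its limit $e_p(\varphi,\psi)$ as $b\to0$ is zero if $p<q$, lies in $[V\sigma^q,\delta_q]$ if $p=q$, and is infinite if $p>q$.
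\item If $\varphi_i\le\psi_i$ are $\theta_i$-psh for $i=1,2$, then
\[
e_p(\varphi_1+\varphi_2,\psi_1+\psi_2)^{1/p}\le e_p(\varphi_1,\psi_1)^{1/p}+e_p(\varphi_2,\psi_2)^{1/p}.
\]
\end{enumerate}
\end{theorem}

In particular, unless it is identically zero, the mass lost by $P_\omega(b(\varphi-\psi))$ vanishes at $b=0$ to an \emph{integer} order, namely $q$. The constants on both sides of \eqref{eq:main} cannot be improved in general (Remark~\ref{rem:sharp}).

The number $e_p$ depends only on the difference $\varphi-\psi$. When $\psi$ is bounded and $\varphi$ has the singularities of an ideal sheaf of codimension $p$, it is the sum of the Hilbert--Samuel multiplicities along the components of codimension $p$, weighted by their volumes. Parts (2) and (3) are then analogues of Rees' theorem \cite{Ree61} and of the Minkowski inequality of Teissier and Rees--Sharp \cite{RS78}. Lower bounds for the loss of mass in terms of Lelong numbers can be found in \cite{Vu23,Xia26}. The estimate \eqref{eq:main} also accounts for singularities that Lelong numbers do not see.

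A harder question is whether monotonicity survives without the K\"ahler assumption. Boucksom--Guedj--Lu \cite{BGL} proved this under the bounded mass property, and Xia--Zhang \cite{XZ26} have since shown that this property can fail. We do not settle the question. We prove the following alternative, in which masses may be infinite.

\begin{theorem}\label{thm:C}
Let $X$ be any compact connected complex manifold of dimension $n$, $\theta$ a smooth closed real $(1,1)$-form, and $\varphi\in\PSH(X,\theta)$. Then either $\int_X\theta_\psi^n\ge\int_X\theta_\varphi^n$ for every $\theta$-psh function $\psi$ less singular than $\varphi$, or $\theta_\psi^n=0$ for some such $\psi$.
\end{theorem}

The first two theorems rest on a subtraction inequality (Proposition~\ref{prop:sub}). Its proof adapts the contact set argument of Darvas--Di Nezza--Lu \cite[Lemma 4.3]{DDL21} and Dang \cite{Dan22}. The exact exponent in \eqref{eq:main} comes from applying this inequality twice, in the two different degrees $p$ and $q$.

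\section{Preliminaries}

We normalize $dd^c$ so that $dd^c\log|z_1|=[z_1=0]$. All forms $\theta,\eta,\gamma$ are smooth, closed, real and of type $(1,1)$. We fix $1\le p\le n$.

\subsection{Non-polar products}
A function $u\not\equiv-\infty$ belongs to $\SH_p(X,\theta)$ if $u+g$ is $p$-subharmonic with respect to $\omega$ for every local potential $g$ of $\theta$. We call $u$ \emph{quasi-$p$-sh} if this holds for some $\theta$. One has
\[
\PSH(X,\theta)=\SH_n(X,\theta)\subset\dots\subset\SH_1(X,\theta).
\]
These classes are stable under maxima, and $\SH_p(X,\eta)+\SH_p(X,\theta)\subset\SH_p(X,\eta+\theta)$. The functions in $\SH_p(X,\theta)$ with $\sup_Xu=0$ form a compact subset of $L^1$. Quasi-$p$-sh functions are quasi-continuous for the Hessian capacity, and an inequality between two of them that holds almost everywhere holds everywhere.

For bounded quasi-$p$-sh $u$, the signed measure $\theta_u^p\wedge\omega^{n-p}$ is defined by multilinearity. By Stokes' theorem its total mass is $\int_X\theta^p\wedge\omega^{n-p}$. For $u\in\SH_p(X,\theta)$ we set
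\[
H_\theta(u)=\lim_{k\to\infty}\mathbf 1_{\{u>-k\}}\,\theta_{\max(u,-k)}^p\wedge\omega^{n-p},
\qquad M_\theta(u)=\int_XH_\theta(u).
\]
Mixed products are defined in the same way, and all products of unbounded functions are understood in this sense. For quasi-psh functions they are the non-pluripolar products wedged with $\omega^{n-p}$.

We use the following facts from \cite{BT82,BT87} for $p=n$, and from \cite{LN15,LN22,GN18} in general. They are local, so they hold for any closed $\theta$.
\begin{itemize}
\item[(H1)] Mixed products are positive, symmetric and multilinear. They do not charge the $-\infty$ locus of a quasi-$p$-sh function.
\item[(H2)] If $u=v$ on a quasi-open set, then $H_\theta(u)=H_\theta(v)$ there. The same holds for the signed measures of bounded quasi-$p$-sh functions. If $u\le v$ in $\SH_p(X,\theta)$, then $\mathbf 1_{\{u=v\}}H_\theta(u)\le\mathbf 1_{\{u=v\}}H_\theta(v)$.
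\item[(H3)] Let $u_k\to u$ monotonically (a.e.\ in the increasing case). Let $f$ be bounded and quasi-continuous, and let $\chi:\mathbb R\to[0,1]$ be continuous and vanish near $-\infty$. Then $f\chi(u_k)H_\theta(u_k)\to f\chi(u)H_\theta(u)$ weakly.
\item[(H4)] On a small ball, the homogeneous Hessian equation with continuous boundary data has a continuous $p$-subharmonic solution. It dominates every $p$-subharmonic function with smaller boundary values.
\end{itemize}
If $\theta\le A\omega$, then (H1) gives $M_\theta(u)\le M_{A\omega}(u)\le A^pV$, so all masses are finite.

We also need two global results of Lu--Nguy\^en \cite{LN22}. For $u_1,\dots,u_p\in\SH_p(X,\omega)$, the mixed mass $\int_X\omega_{u_1}\wedge\dots\wedge\omega_{u_p}\wedge\omega^{n-p}$ is non-decreasing in each $u_i$, and it is at least $\prod_iM_\omega(u_i)^{1/p}$. Consequently, for $g,g'\in\SH_p(X,\omega)$, $j\le p$ and $0\le\lambda\le1$,
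\begin{gather}
M_\omega(g)\le\int_X\omega_g^j\wedge\omega^{n-j},\label{eq:degrees}\\
M_\omega(\lambda g+(1-\lambda)g')\ge\min\big(M_\omega(g),M_\omega(g')\big).\label{eq:concave}
\end{gather}
We need monotonicity for arbitrary $\theta$ as well, so we include a short proof. For $p=n$, compare \cite{WN19,Vu21,DDP25}.

\begin{lemma}\label{lem:stokes}
If $u,v\in\SH_p(X,\theta)$ coincide on an open set $N$ and are bounded on $X\setminus N$, then $M_\theta(u)=M_\theta(v)$.
\end{lemma}
\begin{proof}
Choose $k$ with $u,v>-k$ on $X\setminus N$. The signed measures of $\max(u,-k)$ and $\max(v,-k)$ have the same total mass and agree on $N$. Hence they have the same mass on $X\setminus N$, where they equal $H_\theta(u)$ and $H_\theta(v)$. On $N$ we have $H_\theta(u)=H_\theta(v)$.
\end{proof}

\begin{lemma}\label{lem:mono}
If $u,v\in\SH_p(X,\theta)$ and $u\le v+O(1)$, then $M_\theta(u)\le M_\theta(v)$.
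\end{lemma}
\begin{proof}
We may assume $u\le v$. Let $\theta\le A\omega$ and fix $\varepsilon,C>0$. Put $\gamma=\theta+\varepsilon A\omega$ and $w=(1+\varepsilon)u+C\in\SH_p(X,\gamma)$. On $N=\{v<-C/\varepsilon\}$ we have $w\le v$. By Lemma~\ref{lem:stokes}, (H1) and (H2),
\[
M_\gamma(v)=M_\gamma(\max(v,w))\ge\int_{\{v<w\}}H_\gamma(w)\ge\int_{\{v<w\}}H_\theta(u).
\]
As $C\to\infty$, the sets $\{v<w\}$ increase to $\{u>-\infty\}$. Thus $M_\gamma(v)\ge M_\theta(u)$, and we let $\varepsilon\to0$.
\end{proof}

For every proper analytic set $Y$ there is a negative $\omega$-psh function $\rho$ with analytic singularities exactly along $Y$ \cite[Lemma 2.1]{DP04}. By the \L ojasiewicz inequality, $\rho$ is comparable to $\log\dist(\cdot,Y)$ near $Y$.

\begin{lemma}\label{lem:analytic}
Let $\rho$ be such a function, with $Y$ of pure codimension $j$. There is $\kappa>0$ such that, for $0\le\varepsilon\le1$, the mass $\int_X\omega_{\varepsilon\rho}^i\wedge\omega^{n-i}$ equals $V$ if $i<j$, and $V-\kappa\varepsilon^j$ if $i=j$.
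\end{lemma}
\begin{proof}
For $i\le j$, Demailly's $i$-th power of $\omega_\rho$ \cite{Dem93} is a closed positive current of mass $V$. It agrees with the non-pluripolar power outside $Y$. It does not charge $Y$ if $i<j$. It charges $Y$ if $i=j$, since it has positive Lelong numbers along $Y$. This proves the case $\varepsilon=1$. In general, expand $\omega_{\varepsilon\rho}=(1-\varepsilon)\omega+\varepsilon\omega_\rho$.
\end{proof}

\subsection{Envelopes of differences}
The next lemma is the usual concentration property of envelopes (see \cite{LN22} for $\eta=\omega$), in the form we need.

\begin{lemma}\label{lem:contact}
Let $u,v$ be quasi-$p$-sh, and suppose that $\{h\in\SH_p(X,\eta):h+v\le u\}$ is non-empty. Then it has a largest element $h$, and $H_\eta(h)$ is carried by $\{h+v=u\}$.
\end{lemma}
\begin{proof}
The integrals of the members of this family are bounded above, so the family is uniformly bounded above. Its regularized supremum $h$ satisfies $h+v\le u$ almost everywhere, hence everywhere. This also applies when $u$ is an arbitrary continuous function, and we treat that case first.

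The set $\{h+v<u\}$ is then open. Around any of its points we choose a small ball $B$, a potential $g$ of $\eta$ and a constant $a$ with $h+g<a<u-v+g$ on $\overline B$. Take continuous functions $f_l\le a$ decreasing to $h+g$ on $\partial B$, and let $w_l$ be the solutions given by (H4). They decrease to a function $w$ with $h+g\le w\le a$. The function equal to $w-g$ on $B$ and to $h$ elsewhere belongs to the family. Hence $w=h+g$, and $H_\eta(h)=0$ on $B$ by (H3).

In general, take continuous $u_i\searrow u$. The corresponding envelopes $h_i$ decrease to $h$. For $i\ge l$, the measure $H_\eta(h_i)$ vanishes on $\{h_l+v<u\}$. By (H3) with $f=\max(e^u-e^{h_l+v},0)$, so does $H_\eta(h)$. These sets increase to $\{h+v<u\}$.
\end{proof}

For $p=n$, properties (H1)--(H4) and Lemmas~\ref{lem:stokes} and~\ref{lem:contact} do not use the K\"ahler assumption. They hold on any compact connected complex manifold.

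\section{Proofs of the main theorems}

We begin with the subtraction inequality. If a potential lies below a sum, then one summand can be removed from it without increasing the loss of mass.

\begin{proposition}\label{prop:sub}
Let $\rho\in\SH_p(X,\eta)$, $v\in\SH_p(X,\theta)$ and $\gamma=\eta+\theta$. Let $u\in\SH_p(X,\gamma)$ satisfy $u\le\rho+v$ and
\[
\Delta:=M_\gamma(\rho+v)-M_\gamma(u)<M_\eta(\rho).
\]
Then there is $h\in\SH_p(X,\eta)$ with $h+v\le u$ and $M_\eta(h)\ge M_\eta(\rho)-\Delta$.
\end{proposition}
\begin{proof}
Put $w=\rho+v$ and $u_k=\max(u,w-k)$. Let $h_k$ be the largest function in $\SH_p(X,\eta)$ with $h_k+v\le u_k$. The sequence $h_k$ decreases, and $\rho-k\le h_k\le\rho$. By Lemma~\ref{lem:mono},
\[
M_\eta(h_k)=M_\eta(\rho),\qquad M_\gamma(u_k)=M_\gamma(w).
\]
Let $D_k=\{h_k+v=u_k\}$. Lemma~\ref{lem:contact}, (H1) and (H2) give
\[
H_\eta(h_k)=\mathbf 1_{D_k}H_\eta(h_k)\le\mathbf 1_{D_k}H_\gamma(h_k+v)\le H_\gamma(u_k).
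\]
The quasi-open sets $G_j=\{u>w-j\}\cap\{\rho>-j\}$ increase to $\{u>-\infty\}$, and $u_k=u$ on $G_j$ for $k\ge j$. For such $k$ we therefore have
\[
\int_{X\setminus G_j}H_\eta(h_k)\le M_\gamma(w)-\int_{G_j}H_\gamma(u)=:\Delta_j ,
\]
and $\Delta_j\searrow\Delta$. On $G_j\cap D_k$ we have $h_k=u-v>\rho-j>-2j$. Hence
\begin{equation}\label{eq:top}
\int_{\{h_k>-2j\}}H_\eta(h_k)\ge M_\eta(\rho)-\Delta_j,\qquad k\ge j.
\end{equation}
For some $j$ the right-hand side is positive, so $\sup_Xh_k$ is bounded below. Thus $h=\lim h_k$ lies in $\SH_p(X,\eta)$, and $h+v\le u$. Apply (H3) with $f=1$ and $\chi=1$ on $[-2j,\infty)$. Then \eqref{eq:top} yields $M_\eta(h)\ge M_\eta(\rho)-\Delta_j$, and we let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:scale}
Let $g\in\SH_p(X,\omega)$, $\ell=V-M_\omega(g)$ and $t\ge1$. If $t^p\ell<V$, there is $g'\in\SH_p(X,\omega)$ with $g'\le tg$ and $M_\omega(g')\ge V-t^p\ell$.
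\end{lemma}
\begin{proof}
We may assume $g\le0$. Apply Proposition~\ref{prop:sub} to the forms $\omega$ and $(t-1)\omega$, with $\rho=v=0$ and $u=tg$. Here $\Delta=t^p\ell$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\varphi,\psi$ be $\theta$-psh. If $\varphi\ge\psi+\varepsilon g$ with $\varepsilon>0$ and $g\in\SH_p(X,\omega)$, then
\[
m_j(\psi)\le\int_X(\theta_\varphi+\varepsilon\omega)^j\wedge\omega^{n-j},\qquad 1\le j\le p.
\]
\end{lemma}
\begin{proof}
Both $\varphi$ and $\psi+\varepsilon g$ lie in $\SH_j(X,\theta+\varepsilon\omega)$. By (H1), the mass of degree $j$ of the second function is at least $m_j(\psi)$. We conclude by Lemma~\ref{lem:mono} in degree $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We proceed in four steps.

\smallskip\noindent{\bf Step 1: the upper bound.}
Apply Proposition~\ref{prop:sub} to the forms $\omega$ and $b\theta$, with $\rho=0$, $v=b\psi$ and $u=b\varphi$. Here
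\[
\Delta=\int_X\big((\omega+b\theta_\psi)^p-(\omega+b\theta_\varphi)^p\big)\wedge\omega^{n-p}=\sum_{j=1}^p\binom pj\delta_jb^j .
\]
If $\Delta<V$, we obtain $h\in\SH_p(X,\omega)$ with $h+b\psi\le b\varphi$ and $M_\omega(h)\ge V-\Delta$. Then $\ell_p(b)\le\Delta$ by Lemma~\ref{lem:mono}. If $\Delta\ge V$, this inequality is trivial. In particular, $\ell_p\equiv0$ for $p<q$.

\smallskip\noindent{\bf Step 2: the lower bound.}
Let $p\ge q$. We may assume $\ell:=\ell_p(b)<V$. Let $g$ be the envelope defining $\ell_p(b)$. It lies in $\SH_q(X,\omega)$, and by \eqref{eq:degrees} it loses mass at most $\ell$ in degree $q$.

Take any $t\ge1$ with $t^q\ell<V$. Lemma~\ref{lem:scale} in degree $q$ gives $g'\in\SH_q(X,\omega)$ with $g'\le tg$. Hence
\[
\varphi\ge\psi+\frac gb\ge\psi+\frac{g'}{tb}.
\]
The function $\varepsilon\mapsto\int_X(\theta_\varphi+\varepsilon\omega)^q\wedge\omega^{n-q}$ is strictly increasing, so Lemma~\ref{lem:small} yields $\sigma\le1/(tb)$. Since this holds for all admissible $t$, we get $\ell>0$ and $(V/\ell)^{1/q}\le1/(\sigma b)$. This proves (1).

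\smallskip\noindent{\bf Step 3: the multiplicity.}
For $t\ge1$ we have $\ell_p(tb)\le t^p\ell_p(b)$. This is trivial if the right-hand side is at least $V$. Otherwise it follows by applying Lemma~\ref{lem:scale} to the envelope defining $\ell_p(b)$. Hence $\ell_p(b)/b^p$ is non-increasing, and (2) follows from (1).

\smallskip\noindent{\bf Step 4: the Minkowski inequality.}
We may assume that the right-hand side in (3) is finite. Take $a_i>e_p(\varphi_i,\psi_i)^{1/p}$, put $a=a_1+a_2$, and let $0<s<V^{1/p}$. By Step 3 there are $h_i\in\SH_p(X,\omega)$ with
\[
h_i+\frac s{a_i}\psi_i\le\frac s{a_i}\varphi_i,\qquad M_\omega(h_i)\ge V-s^p .
\]
The function $h=(a_1h_1+a_2h_2)/a$ satisfies $h+\frac sa(\psi_1+\psi_2)\le\frac sa(\varphi_1+\varphi_2)$. By \eqref{eq:concave}, $M_\omega(h)\ge V-s^p$. For the pair of sums we thus have $\ell_p(s/a)\le s^p$, so its multiplicity is at most $a^p$.
\end{proof}

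\begin{proof}[Proof of Theorem~\ref{thm:A}]
If (1) holds, then $\ell_p(1/c)=0$ by Theorem~\ref{thm:B}, which gives (2). Clearly (2) implies (3).

Assume (3). For every $t\ge1$, Lemma~\ref{lem:scale} gives $g\in\SH_p(X,\omega)$ with $g\le th$, so $\varphi\ge\psi+(c/t)g$. Letting $t\to\infty$ in Lemma~\ref{lem:small}, we obtain (1).

It remains to prove \eqref{eq:lower}, for which we may assume $\delta_p<m_p(\psi)$. Let $b>1$ with $b^p\delta_p<m_p(\psi)$. Apply Proposition~\ref{prop:sub} to the forms $\theta$ and $(b-1)\theta$, with $\rho=\psi$, $v=(b-1)\psi$ and $u=b\varphi$. Since $\Delta=b^p\delta_p$, there is $h\in\SH_p(X,\theta)$ with
\[
\varphi\ge\Big(1-\frac1b\Big)\psi+\frac hb .
\]
Lemma~\ref{lem:mono} and (H1) in degree $j$ give $m_j(\varphi)\ge(1-1/b)^jm_j(\psi)$. We then take the supremum over all admissible $b$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\theta=\omega$ be the Fubini--Study form of $\PP^n$, so $V=1$. Let $\rho=\frac12\log\frac{|z|^2}{1+|z|^2}$, and take $\varphi=\rho$ and $\psi=(1-c)\rho$ with $0<c\le1$. Then $q=n$, and
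\[
\delta_n=1-(1-c)^n=(1+\sigma)^n-1,\qquad\ell_n(b)=\min(1,cb)^n.
\]
For $c=1$ and $b\le1$, the upper bound in \eqref{eq:main} is attained. As $c\to0$ we have $\sigma/c\to1$, so the lower bound is asymptotically attained.
\end{remark}

Theorem~\ref{thm:B} relates the codimension of a pair to the codimension of analytic sets.

\begin{corollary}
Suppose $\delta_1=\dots=\delta_p=0$. For every $t>0$, the function $e^{t(\psi-\varphi)}$ is locally integrable outside an analytic set of codimension at least $p+1$.
\end{corollary}
\begin{proof}
For $0<b<b_0$, the function $g_b=P_\omega(b(\varphi-\psi))$ is $\omega$-psh, and $\ell_n(b)=O(b^{p+1})$. By Siu's theorem, the set
\[
Z=\bigcap_{0<b<b_0}\{x:\nu(g_b,x)\ge b/t\}
\]
is analytic. Since $e^{t(\psi-\varphi)}\le e^{-tg_b/b}$, Skoda's theorem gives local integrability outside $Z$.

Suppose that $Z$ has a component $Y$ of codimension $j\le p$. Then $g_b\le\frac bt\log\dist(\cdot,Y)+O(1)$. Hence $g_b\le cb\rho+O(1)$, with $\rho$ as in Lemma~\ref{lem:analytic} and $c>0$ independent of $b$. By \eqref{eq:degrees} and Lemmas~\ref{lem:mono} and~\ref{lem:analytic}, we get $\ell_n(b)\ge\kappa(cb)^j$ for small $b$, a contradiction.
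\end{proof}

We now show that $p$-subharmonic functions cannot be avoided in Theorem~\ref{thm:A}.

\begin{example}\label{ex}
Let $2\le p\le n-1$ and $X=\PP^p\times\PP^1\times\PP^{n-p-1}$. Let $\omega=\omega_1+\omega_2+\omega_3$ be the sum of the Fubini--Study forms, and $\theta=2\omega$. We construct $\theta$-psh functions $\varphi\le\psi$ with $\delta_1=\dots=\delta_p=0$ such that no quasi-psh $h\in\E_p(X,\omega)$ satisfies $\varphi\ge\psi+ch$ for any $c>0$.

\smallskip\noindent\emph{Construction.}
On the first two factors we use homogeneous coordinates $[z_0:z]$ and $[w_0:w_1]$ of norm one, where $z=(z_1,\dots,z_p)$. Put $\psi=\log|z|$. It is $\omega$-psh, with analytic singularities along $Y=\{z=0\}$, which has codimension $p$.

For $d\ge1$, choose $|a|\le1$ such that $W_d=\{\xi+a\zeta:\xi^d=\zeta^d=1\}$ has $d^2$ elements. Set
\begin{gather*}
F=z_2^d-z_1^d,\qquad G=(w_1z_1-aw_0z_2)^d-(w_0z_1)^d,\\
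\varphi_d=\frac1d\log\max\big(|F|,|G|,|z_3|^d,\dots,|z_p|^d,|z|^{2d}\big)-\log2 .
\end{gather*}
Then $\varphi_d$ is $\theta$-psh and $2\psi-\log2\le\varphi_d\le\psi$. The same is true of $\varphi=\sum_{j\ge1}2^{-j}\varphi_{4^j}$.

\smallskip\noindent\emph{The masses agree up to degree $p$.}
The common zeros of $F,G,z_3,\dots,z_p$ on $\PP^{p-1}\times\PP^1$ all satisfy $w:=w_1/w_0\in W_d$. By the \L ojasiewicz inequality,
\[
\varphi_d-\psi\ge C_d\log\dist(\cdot,Z_d)-O(1),\qquad Z_d=\{z=0,\ w\in W_d\}.
\]
The set $Z_d$ has codimension $p+1$. Let $\rho_J\le0$ be $\omega$-psh with analytic singularities along $\bigcup_{j\le J}Z_{4^j}$. For some $C_J\ge1$ we have
\[
\varphi\ge\psi+C_J\rho_J+2^{-J}\psi-O(1).
\]
By Lemma~\ref{lem:analytic}, $\rho_J\in\E_p(X,\omega)$. Lemma~\ref{lem:scale} then gives $g\in\SH_p(X,\omega)$ with $g\le2^JC_J\rho_J$. Thus $\varphi\ge\psi+2^{1-J}\frac{g+\psi}2-O(1)$. Letting $J\to\infty$ in Lemma~\ref{lem:small}, we find $\delta_1=\dots=\delta_p=0$.

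\smallskip\noindent\emph{Every quasi-psh minorant of $\varphi-\psi$ has a pole along $Y$.}
Let $h$ be $A\omega$-psh with $\varphi\ge\psi+h$. We claim that $h\le\tau\psi+O(1)$ for some $\tau>0$. By Lemmas~\ref{lem:mono} and~\ref{lem:analytic}, no positive multiple of $h$ then lies in $\E_p(X,\omega)$.

Replacing $h$ by its supremum over the third factor, we may regard it as a function on $\PP^p\times\PP^1$. We now use affine coordinates $z$ on $\{z_0\ne0\}$. For $t<0$ and $\tau>0$, put
\[
K(t,w)=\sup_{|z|\le e^t}\Big(h(z,w)+\frac A2\log(1+|z|^2)\Big),\qquad K_\tau(w)=\inf_{t<0}\big(K(t,w)-\tau t\big).
\]
The function $K$ is convex and non-decreasing in $t$. By Kiselman's minimum principle \cite{Kis78}, $K_\tau$ is either $A\omega_2$-subharmonic on $\PP^1$ or identically $-\infty$.

Choose $j$ with $2^{j-1}>A$, and put $\varepsilon=2^{-j}$, $d=4^j$ and $\tau=\varepsilon/(4d)$. Fix $w_*=\xi+a\zeta\in W_d$. For small $r>0$, consider the torus
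\[
|z_1|=|w-w_*|=r,\qquad|z_2-\zeta z_1|=|z_3|=\dots=|z_p|=r^2 .
\]
On it, $|z|$ is comparable to $r$, and all terms of the maximum defining $\varphi_d$ are $O(r^{d+1})$. Therefore
\[
h\le\varepsilon(\varphi_d-\psi)\le\frac\varepsilon d\log r+O(1)
\]
there. By the maximum principle, the last bound for $h$ holds on the corresponding polydisc, which contains $\{|z|\le r^2/2,\ |w-w_*|\le r\}$. Taking $t=\log(r^2/2)$, we get
\[
K_\tau(w)\le\Big(\frac\varepsilon d-2\tau\Big)\log|w-w_*|+O(1)=\frac\varepsilon{2d}\log|w-w_*|+O(1).
\]
If $K_\tau\not\equiv-\infty$, its Lelong numbers at the $d^2$ points of $W_d$ add up to at least $\varepsilon d/2>A$. This is impossible on $\PP^1$, so $K_\tau\equiv-\infty$. By convexity, $K(t,w)-\tau t$ is then non-decreasing in $t$ for every $w$. Hence $K(t,w)\le\tau t+\sup K$, which proves the claim.
\end{example}

Finally, we drop the K\"ahler assumption. The proof of Lemma~\ref{lem:mono} no longer applies, because it used the closed form $\theta+\varepsilon A\omega$ to make a potential slightly more singular. We look for such a potential inside $\PSH(X,\theta)$ instead.

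\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume $\varphi\le0$. Suppose that $\theta_\psi^n\ne0$ for every $\theta$-psh function $\psi$ less singular than $\varphi$.

\smallskip\noindent{\bf Step 1.}
We show that for every $A>0$ there are $k>0$ and $\rho\in\PSH(X,\theta)$ with
\begin{equation}\label{eq:barrier}
-1\le\sup_X\rho\le0,\qquad\rho\le\varphi-A\ \text{ on }\{\varphi<-k-1\}.
\end{equation}
Let $f_k(t)$ be the continuous function which equals $t-A$ for $t\le-k-1$, vanishes for $t\ge-k$, and is affine in between. With $L=k+1+A$,
\[
f_k(\varphi)=\varphi-A+(L-1)\max(\varphi+k+1,0)-L\max(\varphi+k,0).
\]
This is a difference of quasi-psh functions. It lies between $\varphi-A$ and $0$, and it increases with $k$. Let $\rho_k$ be the largest $\theta$-psh function below $f_k(\varphi)$. The $\rho_k$ increase almost everywhere to a $\theta$-psh function $\rho_\infty$ with $\varphi-A\le\rho_\infty\le0$.

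Suppose $\sup_X\rho_\infty<0$. Then Lemma~\ref{lem:contact} shows that $\theta_{\rho_k}^n=0$ on $\{\varphi>-k\}$. By (H3) with $f=\max(\varphi+l,0)$, the measure $\theta_{\rho_\infty}^n$ vanishes on $\{\varphi>-l\}$ for every $l$. Hence it is zero, contrary to our assumption. Thus $\sup_X\rho_k\to0$, and $\rho=\rho_k$ satisfies \eqref{eq:barrier} for large $k$.

\smallskip\noindent{\bf Step 2.}
Let $\psi$ be less singular than $\varphi$; we may assume $\psi\ge\varphi$. Fix $0<\varepsilon<1$ and $R>0$. With $\rho$ as in \eqref{eq:barrier}, put
\[
w=(1-\varepsilon)\varphi+\varepsilon(\rho+A).
\]
On the open set $N=\{\varphi<-k-1\}$ we have $w\le\varphi\le\psi$, and $\psi$ is bounded outside $N$. By Lemma~\ref{lem:stokes}, (H1) and (H2),
\[
\int_X\theta_\psi^n=\int_X\theta_{\max(\psi,w)}^n\ge(1-\varepsilon)^n\int_{\{\psi<w\}}\theta_\varphi^n .
\]
For large $A$, the set $\{\psi<w\}$ contains $\{\varphi>-R\}\cap\{\rho>-A/2\}$. By the Chern--Levine--Nirenberg inequality, $\int_{\{\varphi>-R\}}|\rho|\,\theta_\varphi^n\le C_R$, with $C_R$ independent of $A$. Therefore
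\[
\int_X\theta_\psi^n\ge(1-\varepsilon)^n\Big(\int_{\{\varphi>-R\}}\theta_\varphi^n-\frac{2C_R}A\Big).
\]
We conclude by letting $A\to\infty$, then $R\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{remark}
We cannot exclude the second alternative in Theorem~\ref{thm:C} when $\int_X\theta_\varphi^n>0$. The conjectures of Demailly--P\u aun \cite{DP04} and Boucksom \cite{Bou02} suggest that such a potential forces $X$ to be in Fujiki's class $\mathcal C$, where monotonicity is known \cite{BGL}.
\end{remark}

\end{document}
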